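\documentclass[12pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{fullpage}

\newcommand{\F}{\mathbb F}
\newcommand{\Cg}{\mathcal C(g)}
\newcommand{\av}[1]{\left\langle #1 \right\rangle}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\re}{Re}
\renewcommand{\pmod}[1]{\,(\mathrm{mod}\,#1)}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{definition}
\newtheorem{rem}[lem]{Remark}

\begin{document}

\title{A short proof of non-vanishing for cubic $L$--functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
David, Florea, and Lal\'in showed that, for $q \equiv 2 \pmod 3$, a positive proportion of the cubic Dirichlet $L$-functions over $\F_q[T]$ are non-zero at $s=1/2$. We give a short proof of their theorem, with the proportion $1/100$. The only deep input is Weil's Riemann Hypothesis for curves: there are no Gauss sums, no mollifiers, and no moments of $L$-functions. We sum the square of a trigonometric polynomial over the zeros, as for the one-level density, but we allow the polynomial to depend on the character.
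\end{abstract}

\maketitle

\section{Introduction}

Chowla conjectured that quadratic Dirichlet $L$-functions never vanish at $s=1/2$, and the same is expected for characters of any order. In the quadratic case, Soundararajan \cite{Sound} obtained the non-vanishing proportion $7/8$ from mollified moments, and \"Ozl\"uk and Snyder \cite{OS} obtained $15/16$ from the one-level density of zeros, under the Generalized Riemann Hypothesis (GRH). Over $\F_q[T]$ there can be infinitely many exceptions \cite{Li}, and the conjecture becomes the assertion that they have density zero. For recent work on this assertion for quadratic characters, see Koymans, Pagano, and Shusterman \cite{KPS}.

Less is known for cubic characters. When the base field contains the cube roots of unity (the Kummer case), good proportions are available for thin families of residue symbols. Over $\mathbb Q(\sqrt{-3})$, David and G\"ulo\u{g}lu \cite{DG} obtained $2/13$ under GRH, and David, de Faveri, Dunn, and Stucky \cite{DFDS} obtained $14\%$ unconditionally; see \cite{DIPP} for higher orders. Over $\F_q[T]$, David, Florea, and Lal\'in \cite{DFL3} obtained $1/6$.

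Our subject is the full cubic family over $\F_q[T]$ in the non-Kummer case $q \equiv 2 \pmod 3$. For odd $q$, a positive proportion was established by David, Florea, and Lal\'in \cite[Theorem 1.1]{DFL2}, with the constant $0.4718\,e^{-e^{182}}$. Hong \cite{Hong} recently reworked the mollifier and reached $e^{-e^{53}}$. These are the only two proofs that we know of, and they have the same two ingredients. One is an asymptotic formula for the twisted first moment, which rests on the theory of cubic Gauss sums as developed in \cite{DFL1}. The other is the method of Soundararajan \cite{Sound2} and Harper \cite{Harper} for sharp upper bounds on moments. We prove the following theorem without either ingredient.

\begin{thm}\label{main}
Let $q \equiv 2 \pmod 3$ be a prime power, and write $\Cg$ for the family of all primitive cubic Dirichlet characters over $\F_q[T]$ of genus $g$. For all sufficiently large $g$,
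\[
\#\left\{ \chi \in \Cg : L(\tfrac12,\chi) \neq 0 \right\} \geq \frac{1}{100}\, \#\Cg .
\]
\end{thm}

The starting point is the one-level density, which Lin \cite{Lin} computed for this family with Fourier support in $(-1,1)$. By itself this just fails to give non-vanishing: the Fej\'er kernel with support $[-\sigma,\sigma]$ bounds the proportion of vanishing by $1/\sigma$. In \cite{DG, DFL3} the support is enlarged with the help of Gauss sums. We stay inside $(-1,1)$, and exploit instead the fact that the bound is barely trivial.

The motivation is as follows. If nearly all the central values vanished, the central zeros would use up the entire mass of the Fej\'er kernel. The other low-lying zeros would then have to lie near the points where this kernel vanishes. Certain sums over zeros would therefore be nearly constant on the family. But the explicit formula shows that these sums are correlated with a short sum over primes.

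Most of the tools are familiar. Detecting central zeros with a non-negative test function is classical \cite{OS, ILS}. Hughes and Rudnick \cite{HR} computed higher moments of sums over low-lying zeros, and used the variance to study the lowest zero. Radziwi\l\l{} and Soundararajan \cite{RS} weighted the one-level density by powers of a short prime sum in order to study the distribution of central values; see also \cite{LS}. Our Lemma \ref{noncube} is the usual estimate for non-cubes (compare \cite[Section 8.2]{DFL2}), for which we give a direct proof. The step that we have not seen elsewhere is to place the prime sum \emph{inside} the square, as in \eqref{key} below.

\subsection{Statement of the results}\label{statement}

The set $\Cg$ is empty for odd $g$, so from now on $g$ is even and large. We write $\av{\,\cdot\,}$ for the average over $\chi \in \Cg$. By Weil's theorem (see Section \ref{background}),
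\begin{equation}\label{RH}
L(s,\chi) = (1-u)\prod_{j=1}^{g} \left(1-\sqrt q\, z_j u\right), \qquad u=q^{-s}, \quad |z_j|=1 .
\end{equation}
Thus $L(\frac12,\chi)=0$ exactly when some $z_j$ equals $1$. For a function $\phi$ on the unit circle and an integer $k \geq 1$, put
\[
Z(\phi) = \sum_{j=1}^g \phi(z_j), \qquad
X_k = -\frac{k}{q^{k/2}} \sum_{\deg P = k} \big(\chi(P)+\overline{\chi}(P)\big),
\]
where $P$ runs over monic irreducible polynomials. Both are functions of $\chi$.

Fix $0<\sigma<1$, let $m=\lfloor \sigma g/4 \rfloor$, and define
\[
A(z) = \frac{1}{4m+1}\sum_{|k| \leq 2m} z^k, \qquad
B(z) = \frac{1}{2m+1}\sum_{|k| \leq m} z^k, \qquad
Y = \frac1m \sum_{k=1}^m X_k .
\]
The kernels $A$ and $B$ are real on the unit circle, with $A(1)=B(1)=1$, and $Y$ is real.

\begin{thm}\label{densities}
As $g \to \infty$ with $q$ and $\sigma$ fixed, we have $\av{Y} \to 0$, $\av{Y^2} \to 1$, and
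\[
\av{Z(A^2)} \to \frac1\sigma, \qquad
\av{Y Z(AB)} \to \frac14, \qquad
\av{Y^2 Z(B^2)} \to \frac2\sigma .
\]
\end{thm}

\subsection{Proof of Theorem \ref{main}}

Let $\mathcal N$ be the set of $\chi \in \Cg$ with $L(\frac12,\chi) \neq 0$, and fix $t>0$. For every $\chi \in \Cg$,
\begin{equation}\label{key}
\sum_{j=1}^g \big(A(z_j) - t\,Y B(z_j)\big)^2 \geq (1-tY)^2\,(1-\one_{\mathcal N}).
\end{equation}
Indeed, the terms on the left are non-negative, and if $\chi \notin \mathcal N$ then one of them equals $(1-tY)^2$. The left-hand side is $Z(A^2)-2tYZ(AB)+t^2Y^2Z(B^2)$. Averaging \eqref{key} and applying Theorem \ref{densities}, we get
\[
\av{(1-tY)^2\,\one_{\mathcal N}} \geq 1+t^2 - \Big(\frac1\sigma - \frac t2 + \frac{2t^2}{\sigma}\Big) + o(1).
\]
On the other hand, the triangle inequality in $L^2$ gives
\[
\av{(1-tY)^2\,\one_{\mathcal N}}^{1/2} \leq \av{\one_{\mathcal N}}^{1/2} + t\av{Y^2}^{1/2} = \av{\one_{\mathcal N}}^{1/2} + t + o(1).
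\]
Let $\rho = \liminf_{g} \av{\one_{\mathcal N}}$, which depends on neither $\sigma$ nor $t$. Letting first $g \to \infty$ and then $\sigma \to 1$, we obtain
\[
(\sqrt\rho + t)^2 \geq \frac t2 - t^2 .
\]
The choice $t=1/14$ yields $\sqrt\rho \geq (\sqrt6-1)/14 > 1/10$. \qed

\subsection{Overview of the paper}

Section \ref{background} describes the family and states the two results of Weil that we quote. In Section \ref{setting} we prove Theorem \ref{densities} by converting sums over zeros into sums over primes and keeping the diagonal terms. The estimate that disposes of the other terms is proved in Section \ref{sec:noncube}. The mollified moments of \cite{DFL2}, which have their own interest, are neither used nor recovered here.

\section{Background}\label{background}

Throughout, $q \equiv 2 \pmod 3$ is a fixed prime power, possibly even. Implied constants may depend on $q$, $\sigma$ and $\varepsilon$, and on nothing else. A prime is a monic irreducible polynomial in $\F_q[T]$, and $\pi(d)$ is the number of primes of degree $d$. The roots of these primes are the elements of $\F_{q^d}$ of degree $d$ over $\F_q$. At most $\sum_{1 \leq e \leq d/2} q^e \leq 2q^{d/2}$ elements have smaller degree, so
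\begin{equation}\label{ppt}
q^d - 2q^{d/2} \leq d\,\pi(d) \leq q^d .
\end{equation}

The kernel of $(\F_q[T]/P^e)^* \to (\F_q[T]/P)^*$ has order prime to $3$, so a primitive cubic character has square-free conductor. The group $(\F_q[T]/P)^*$ is cyclic of order $q^{\deg P}-1$. It has no cubic character if $\deg P$ is odd, and exactly two, $\chi_P$ and $\overline{\chi}_P$, if $\deg P$ is even. Hence a primitive cubic character $\chi$ is obtained by choosing a conductor $F \neq 1$ which is a product of distinct primes of even degree, choosing one of $\chi_P, \overline{\chi}_P$ for each $P \mid F$, and multiplying. Note that $\overline{\chi} = \chi^2$.

Since $3 \nmid q-1$, the character $\chi$ is trivial on $\F_q^*$. Its genus is that of the associated cyclic cubic extension of $\F_q(T)$, which is $\deg F-2$ by the Riemann--Hurwitz formula. So $\Cg$ consists of the characters above whose conductor has degree
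\[
n := g+2 .
\]
Counting only the prime conductors, we find that
\begin{equation}\label{size}
\#\Cg \geq 2\pi(n) \gg q^n/n ,
\end{equation}
and we need nothing more precise. The $L$-function of $\chi$ is
\begin{equation}\label{euler}
L(s,\chi) = \prod_P \big(1-\chi(P)u^{\deg P}\big)^{-1}, \qquad u=q^{-s}, \quad |u|<1/q .
\end{equation}

We quote two standard consequences of the Riemann Hypothesis for curves \cite{Weil}.

\begin{itemize}
\item[(W1)] Let $\chi$ be a primitive Dirichlet character, trivial on $\F_q^*$, with conductor of degree $n \geq 2$. Then $L(s,\chi)/(1-u)$ is a polynomial in $u$ of degree $n-2$, and all its roots have absolute value $q^{-1/2}$ (see \cite[Chapters 4 and 9]{Rosen}). This gives \eqref{RH}.

\item[(W2)] Let $\psi$ be a multiplicative character of $\F_{q^d}$ of order $\ell>1$, with $\psi(0)=0$. If $f \in \F_{q^d}[T]$ is monic and is not an $\ell$th power, then
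\[
\Big|\sum_{x \in \F_{q^d}} \psi(f(x))\Big| \leq (\deg f-1)\,q^{d/2}
\]
(see \cite[Theorem 5.41]{LN}).
\end{itemize}

\section{Setting and proof of Theorem \ref{densities}}\label{setting}

\subsection{Setting}

We begin with the explicit formula, in a form that involves only the primes and not their powers.

\begin{lem}\label{explicit}
Let $\phi(z) = c(0) + \sum_{k=1}^K c(k)(z^k+z^{-k})$, where $|c(k)| \leq C$ for $1 \leq k \leq K$. Then for every $\chi \in \Cg$,
\[
Z(\phi) = g\,c(0) + \sum_{k=1}^K c(k) X_k + O(C \log g).
\]
\end{lem}

\begin{proof}
Put $Z_k = \sum_{j=1}^g (z_j^k+z_j^{-k})$. We compare the coefficients of $u^k$ in the logarithms of \eqref{RH} and \eqref{euler}, and add the complex conjugate. This gives
\[
-2-q^{k/2}Z_k = \sum_{d \mid k} d \sum_{\deg P = d} \big(\chi(P)^{k/d} + \overline{\chi}(P)^{k/d}\big).
\]
By \eqref{ppt}, the terms with $d \leq k/3$ contribute $O(q^{k/3})$. Since $\chi^2+\overline{\chi}^2 = \overline{\chi}+\chi$, it follows that
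\begin{equation}\label{squares}
Z_k = X_k + q^{-k/4}X_{k/2} + O(q^{-k/6}),
\end{equation}
where $X_{k/2}=0$ for odd $k$. Inserting the trivial bound $|X_{k/2}| \leq 2q^{k/4}$, we see that $Z_k-X_k \ll 1$. As $|Z_k| \leq 2g$, this shows that $X_k \ll g$ for all $k$. Inserting this new bound in \eqref{squares} gives $Z_k-X_k \ll gq^{-k/6}$. Therefore
\[
\sum_{k \geq 1} |Z_k-X_k| \ll \sum_{k \geq 1} \min\big(1,\,gq^{-k/6}\big) \ll \log g .
\]
The lemma follows, because $Z(\phi) = g\,c(0)+\sum_{k=1}^K c(k)Z_k$.
\end{proof}

\subsection{Averages over the family}

\begin{lem}\label{moments}
Let $r \in \{1,2,3\}$. For $1 \leq i \leq r$ let $U_i = \sum_{k=1}^{K_i} c_i(k)X_k$, where the $c_i(k)$ do not depend on $\chi$ and satisfy $|c_i(k)| \leq 1$. Suppose that $K_1+\dots+K_r \leq \sigma g$. Then
\[
\av{U_1 \cdots U_r} =
\begin{cases}
O(1) & \text{if } r=1 \text{ or } r=3, \\[1mm]
\displaystyle 2\sum_{k \leq \min(K_1,K_2)} k\,c_1(k)c_2(k) + O(g) & \text{if } r=2 .
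\end{cases}
\]
\end{lem}

\begin{proof}
We write $\overline{\chi}(P)=\chi(P^2)$ and multiply out. Then $U_1\cdots U_r$ becomes a linear combination of values $\chi(f)$, where
\[
f = P_1^{e_1}\cdots P_r^{e_r}, \qquad \deg P_i \leq K_i, \qquad e_i \in \{1,2\}.
\]
In particular $\deg f \leq 2n$. By \eqref{ppt}, the absolute values of the coefficients add up to at most
\[
\prod_{i=1}^r \sum_{k \leq K_i} 2q^{k/2} \ll q^{\sigma g/2}.
\]
If $f$ is not a cube, then $\av{\chi(f)} \ll q^{-\sigma g/2}$ by Lemma \ref{noncube} below, with $\varepsilon=(1-\sigma)/2$. So the non-cubes contribute $O(1)$ in total.

If $f$ is a cube, no prime can occur exactly once in the list $P_1,\dots,P_r$. This is impossible for $r=1$, and for $r=2,3$ it forces all the $P_i$ to be equal. For $r=3$, the cubes therefore contribute
\[
\ll \sum_{k \geq 1} k^3q^{-3k/2}\,\pi(k) \ll 1 .
\]
For $r=2$ we must also have $(e_1,e_2)=(1,2)$ or $(2,1)$, and the cubes contribute
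\[
2\sum_{k \leq \min(K_1,K_2)} c_1(k)c_2(k)\,\frac{k}{q^k}\, \Big\langle k\sum_{\deg P=k} \chi(P^3) \Big\rangle .
\]
Here $\chi(P^3)=1$, except that $\chi(P^3)=0$ for the at most $n/k$ primes of degree $k$ that divide the conductor. By \eqref{ppt}, the last average is $q^k+O(gq^{k/2})$. Since $\sum_k kq^{-k/2}$ converges, the result follows.
\end{proof}

\subsection{Proof of Theorem \ref{densities}}

Recall that $4m \leq \sigma g$ and $g/m \to 4/\sigma$. Lemma \ref{moments}, applied to $mY$, gives
\[
\av{Y} \ll \frac1m, \qquad \av{Y^2} = \frac{m(m+1)+O(g)}{m^2} = 1+o(1).
\]

Each of $A^2$, $AB$, $B^2$ has the form of $\phi$ in Lemma \ref{explicit}, with $0 \leq c(k) \leq 1/m$ for all $k$. Multiplying out, we find the following degrees and coefficients:
\[
\begin{array}{lll}
A^2: & K=4m, & c(0)=1/(4m+1); \\[1mm]
AB: & K=3m, & c(k)=1/(4m+1) \text{ for } 0 \leq k \leq m; \\[1mm]
B^2: & K=2m, & c(0)=1/(2m+1).
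\end{array}
\]
For each of these $\phi$, put $U(\phi)=\sum_{k=1}^K c(k)X_k$. By Lemma \ref{explicit},
\[
Z(\phi) = g\,c(0) + U(\phi) + O\Big(\frac{\log g}{g}\Big)
\]
uniformly in $\chi$. Since $\av{|Y|}$ and $\av{Y^2}$ are bounded, this error contributes $o(1)$ to each of the three remaining averages.

We now apply Lemma \ref{moments} to the three products
\[
mU(A^2), \qquad mY \cdot mU(AB), \qquad mY \cdot mY \cdot mU(B^2).
\]
This is allowed, as their total lengths $4m$, $m+3m$ and $m+m+2m$ are at most $\sigma g$. We obtain
\begin{align*}
\av{Z(A^2)} &= \frac{g}{4m+1} + o(1) = \frac1\sigma + o(1), \\
\av{Y Z(AB)} &= \frac{g}{4m+1}\av{Y} + \frac{2}{m(4m+1)}\sum_{k=1}^m k + o(1) = \frac14 + o(1), \\
\av{Y^2 Z(B^2)} &= \frac{g}{2m+1}\av{Y^2} + o(1) = \frac2\sigma + o(1),
\end{align*}
as claimed. \qed

\section{The contribution from non-cubes}\label{sec:noncube}

It remains to prove the estimate used in Lemma \ref{moments}. The proof depends only on Section \ref{background}.

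\begin{lem}\label{noncube}
Let $0<\varepsilon<1$, and let $f \in \F_q[T]$ be monic, not a cube, and of degree at most $2n$. Then
\[
\av{\chi(f)} \ll q^{-n/2+\varepsilon n}.
\]
\end{lem}

\begin{proof}
For $P$ of even degree put $a(P)=\chi_P(f)+\overline{\chi}_P(f)$, so that $|a(P)| \leq 2$. By the description of $\Cg$ in Section \ref{background}, the sum $\sum_{\chi \in \Cg}\chi(f)$ is the coefficient of $u^n$ in the polynomial
\[
G(u) = \prod_{\substack{\deg P \leq n \\ \deg P \text{ even}}} \big(1+a(P)u^{\deg P}\big).
\]

Let $d$ be even, put $S_d=\sum_{\deg P=d}a(P)$, and let $\psi$ be a cubic character of $\F_{q^d}$. If $x \in \F_{q^d}$ is a root of a prime $P$ of degree $d$, then $h \mapsto \psi(h(x))$ is one of the two cubic characters modulo $P$. Hence $a(P)=2\re\psi(f(x))$. Summing over all such $x$ and using \eqref{ppt}, we get
\[
d\,S_d = 2\re\sum_{x \in \F_{q^d}}\psi(f(x)) + O(q^{d/2}).
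\]
The primes of $\F_q[T]$ are separable, so $f$ is still not a cube in $\F_{q^d}[T]$. Thus (W2) gives $S_d \ll nq^{d/2}$. We also have the trivial bound $S_d \ll q^d$, and so
\[
S_d \ll \big(nq^{d/2}\big)^{1-\varepsilon}\big(q^d\big)^{\varepsilon} = n^{1-\varepsilon}q^{(1+\varepsilon)d/2}.
\]

For any complex $w$ we have $|1+w|^2 = 1+2\re w+|w|^2 \leq \exp(2\re w+|w|^2)$. On the circle $|u|=q^{-1/2-\varepsilon}$, it follows that
\[
|G(u)| \leq \exp\Big(\sum_{\substack{d \leq n \\ d \text{ even}}} \big(|S_d|\,|u|^d + 2\pi(d)\,|u|^{2d}\big)\Big)
\leq \exp\big(O(n^{1-\varepsilon})\big),
\]
because the term of index $d$ is $\ll n^{1-\varepsilon}q^{-\varepsilon d/2}$. By Cauchy's estimate and \eqref{size},
\[
\av{\chi(f)} \ll \frac{n}{q^n}\; q^{(1/2+\varepsilon)n}\exp\big(O(n^{1-\varepsilon})\big) \ll q^{-n/2+2\varepsilon n}.
\]
Replacing $\varepsilon$ by $\varepsilon/2$ finishes the proof.
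\end{proof}

\begin{thebibliography}{DFDS24}

\bibitem[DFDS24]{DFDS}
C.~David, A.~de Faveri, A.~Dunn, and J.~Stucky, \emph{Non-vanishing for cubic Hecke $L$-functions}, arXiv:2410.03048.

\bibitem[DFL21]{DFL2}
C.~David, A.~Florea, and M.~Lal\'in, \emph{Non-vanishing for cubic $L$-functions}, Forum Math. Sigma \textbf{9} (2021), e69; arXiv:2006.15661.

\bibitem[DFL22]{DFL1}
C.~David, A.~Florea, and M.~Lal\'in, \emph{The mean values of cubic $L$-functions over function fields}, Algebra Number Theory \textbf{16} (2022), 1259--1326.

\bibitem[DFL25]{DFL3}
C.~David, A.~Florea, and M.~Lal\'in, \emph{Nonvanishing of $L$-functions associated to fixed order characters over function fields}, arXiv:2506.07815.

\bibitem[DG21]{DG}
C.~David and A.~M. G\"ulo\u{g}lu, \emph{One-level density and non-vanishing for cubic $L$-functions over the Eisenstein field}, arXiv:2102.02469.

\bibitem[DIPP26]{DIPP}
A.~Diaconu, B.~Ion, V.~Pa\c{s}ol, and A.~A. Popa, \emph{On the second moment and non-vanishing of central values of Hecke $L$-functions of $r$-th order characters}, arXiv:2607.27131.

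\bibitem[Har13]{Harper}
A.~J. Harper, \emph{Sharp conditional bounds for moments of the Riemann zeta function}, arXiv:1305.4618.

\bibitem[Hon26]{Hong}
Z.~Hong, \emph{Non-vanishing of primitive cubic, quartic and sextic $L$-functions}, arXiv:2610.15316.

\bibitem[HR03]{HR}
C.~P. Hughes and Z.~Rudnick, \emph{Linear statistics of low-lying zeros of $L$-functions}, Q. J. Math. \textbf{54} (2003), 309--333.

\bibitem[ILS00]{ILS}
H.~Iwaniec, W.~Luo, and P.~Sarnak, \emph{Low lying zeros of families of $L$-functions}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{91} (2000), 55--131.

\bibitem[KPS26]{KPS}
P.~Koymans, C.~Pagano, and M.~Shusterman, \emph{Chowla's non-vanishing conjecture over $\F_q(T)$}, arXiv:2609.11855.

\bibitem[Li18]{Li}
W.~Li, \emph{Vanishing of hyperelliptic $L$-functions at the central point}, J. Number Theory \textbf{191} (2018), 85--103.

\bibitem[Lin22]{Lin}
H.~Lin, \emph{One-level density of zeros of Dirichlet $L$-functions over function fields}, arXiv:2211.00076.

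\bibitem[LN97]{LN}
R.~Lidl and H.~Niederreiter, \emph{Finite fields}, 2nd ed., Cambridge University Press, 1997.

\bibitem[LS26]{LS}
D.~Lesesvre and A.~I. Suriajaya, \emph{A connection between low-lying zeros and central values of $L$-functions}, arXiv:2605.12688.

\bibitem[\"OS99]{OS}
A.~E. \"Ozl\"uk and C.~Snyder, \emph{On the distribution of the nontrivial zeros of quadratic $L$-functions close to the real axis}, Acta Arith. \textbf{91} (1999), 209--228.

\bibitem[Ros02]{Rosen}
M.~Rosen, \emph{Number theory in function fields}, Graduate Texts in Mathematics, vol.~210, Springer, 2002.

\bibitem[RS24]{RS}
M.~Radziwi\l\l{} and K.~Soundararajan, \emph{Conditional lower bounds on the distribution of central values in families of $L$-functions}, Acta Arith. \textbf{214} (2024), 481--497.

\bibitem[Sou00]{Sound}
K.~Soundararajan, \emph{Nonvanishing of quadratic Dirichlet $L$-functions at $s=\frac12$}, Ann. of Math. (2) \textbf{152} (2000), 447--488.

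\bibitem[Sou09]{Sound2}
K.~Soundararajan, \emph{Moments of the Riemann zeta function}, Ann. of Math. (2) \textbf{170} (2009), 981--993.

\bibitem[Wei48]{Weil}
A.~Weil, \emph{Sur les courbes alg\'ebriques et les vari\'et\'es qui s'en d\'eduisent}, Hermann, Paris, 1948.

\end{thebibliography}

\end{document}
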